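\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}
\numberwithin{defn}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\VMO}{VMO}
\DeclareMathOperator{\BMO}{BMO}

\title[Gray's stability theorem under weak convergence]
{Gray's stability theorem under weak convergence\\ for tight director fields}
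\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we consider unit vector fields of positive twist on a closed three-manifold, that is, cholesteric textures or contact structures.
We prove that tight fields which converge weakly in $W^{1,1}$ to a smooth field of positive twist are eventually isotopic to it.
In particular, convergence with bounded Frank energy, under which general director fields lose all their homotopy invariants, preserves the whole contact topology of tight fields.
The limit may have a singular set of zero length, and its defects then have index zero.
Finally, we show that without tightness stability holds for strong convergence in $W^{1,3}$, and fails in $W^{1,p}$ for $p<3$ and in $\VMO$.
\end{abstract}

\maketitle

\section{Introduction}

This work is motivated by a variational model for cholesteric liquid crystals.
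Let $M$ be a closed, connected, oriented Riemannian three-manifold, for instance a periodic cell.
A texture is described by a unit vector field $n$ on $M$, the director.
With equal elastic constants, and up to an additive constant, its Frank energy is
\begin{equation}\label{eq:energy}
 \mathcal E(n):=\int_M \left(|\nabla n|^2-2q\, n\cdot\curl n\right),\qquad q>0 .
\end{equation}
To look for equilibria with a prescribed topology, one has to know which topological properties of $n$ pass to the limit along sequences of bounded energy.

For directors on a surface, the energy space $H^1$ is contained in the space $\VMO$ of functions of vanishing mean oscillation.
The degree theory of Brezis and Nirenberg~\cite{BN} is therefore available, and Canevari, Segatti and Veneroni~\cite{CSV} showed that the Poincar\'e-Hopf theorem and Morse's index formula remain valid in $\VMO$.
In dimension three the energy space lies below this threshold, and homotopy invariants are lost.
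The Hopf invariant can be changed near a point at no cost, and the Euler class of $n^\perp$ can be changed near a closed curve at bounded cost.
The hedgehog $x/|x|$ is a weak $H^1$ limit of smooth unit fields (see~\cite{Bethuel}).

The energy~\eqref{eq:energy}, however, favours fields with more structure.
We call $n$ \emph{chiral} if it is smooth and its twist $n\cdot\curl n$ is positive everywhere.
This means that the plane field $\xi=n^\perp$ is a positive contact structure.
Two chiral fields are \emph{isotopic} if they can be joined by a path of chiral fields.
By Gray's stability theorem~\cite{Gray}, this holds exactly when their plane fields are related by a diffeomorphism isotopic to the identity.
A chiral field is either \emph{tight} or \emph{overtwisted} (see Subsection~\ref{sub:contact}).
For example, the helices
\begin{equation}\label{eq:helix}
 (\cos kz,\,-\sin kz,\,0),\qquad k=1,2,\ldots,
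\end{equation}
on the torus $\mathbb T^3=(\R/2\pi\mathbb Z)^3$ are tight.
They are all homotopic, but no two of them are isotopic~\cite{Kanda}.
Machon~\cite{Machon} proposed Gray's theorem as the explanation for the conservation of layers in cholesterics; see also~\cite{PA}.
This leads to our first problem.

\begin{question}\label{q:one}
Let $n_j$ be chiral fields with bounded energy, which converge in $L^1$ to a chiral field $n$. Is $n_j$ isotopic to $n$ for large $j$?
\end{question}

For convergence in $C^1$ the conclusion is immediate.
Colin~\cite{Colin} proved it for uniform convergence, and Vogel~\cite{Vogel} extended his method to uniform approximations of foliations and confoliations.
Colin's theorem covers weak convergence in $W^{1,p}$ for $p>3$, and we know of no result for $p\le3$.
The answer to Question~\ref{q:one} is negative in general.
Moreover, in contrast with degree theory, uniform convergence cannot be replaced by convergence in $\VMO$.

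\begin{prop}\label{prop:examples}
\textup{(i)} On $\mathbb T^3$ there are tight fields $n_j$, $n$ such that $n_j$ is bounded in $W^{1,1}$ and $n_j\to n$ in $L^1$ and in $\BMO$, but no $n_j$ is isotopic to $n$.

\textup{(ii)} Every chiral field on $M$ is the limit, strongly in $W^{1,p}$ for all $p<3$, of a sequence of overtwisted fields.
\end{prop}

Weak limits may also have defects.
Minimizers of the Frank energy are known to be smooth only outside a closed set of zero length~\cite{HKL}.
So we ask a second question.

\begin{question}\label{q:two}
If a weak limit of tight fields is chiral only outside a closed set of zero length, does it still determine their isotopy class? Which defects can it have?
\end{question}

Our main result answers both questions for tight fields.

\begin{theor}\label{th:main}
Let $n_j$ be tight chiral fields on $M$, with $n_j\weak n$ weakly in $W^{1,1}$.
Suppose that $n$ is chiral outside a closed set $S$ with $\mathcal H^1(S)=0$.
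Then there is an isotopy class, depending only on $n$, which contains $n_j$ for all large $j$.
If $S$ is empty, then $n_j$ is isotopic to $n$ for all large $j$.
\end{theor}

Thus each tight isotopy class is sequentially weakly closed in the set of chiral fields.
The homotopy class, the number of layers and every other contact invariant pass to the limit, and a smooth overtwisted field is never a weak limit of tight ones.
No lower bound on the twist of $n_j$ is required.
The theorem applies to sequences bounded in $W^{1,p}$ for some $p>1$, and in particular to those of Question~\ref{q:one}.
By Proposition~\ref{prop:examples}(i), a bound in $W^{1,1}$ is not enough.

As for the defects, they carry no index.
We denote by $\ind_-$ the inward boundary index of Morse, as in~\cite{CSV}.

\begin{cor}\label{cor:index}
Let $n$ be as in Theorem~\ref{th:main}, and let $N\subset M$ be a compact smooth domain with $\partial N\cap S=\emptyset$.
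Then $\ind_-(n,\partial N)=\chi(N)$, and every isolated point of $S$ has index zero.
\end{cor}

Without tightness, the isotopy class can be lost in only one way.

\begin{theor}\label{th:alternative}
There is an absolute constant $\eps_0>0$ with the following property.
Let $n_j$, $n$ be chiral fields on $M$ such that $n_j\weak n$ weakly in $W^{1,1}$ and no $n_j$ is isotopic to $n$.
Then, along a subsequence, there is $x_0\in M$ such that, for every $r>0$, the field $n_j$ is overtwisted in $B_r(x_0)$ for large $j$, and
\[
 \liminf_{j\to\infty}\int_{B_r(x_0)}|\nabla n_j|^3\ge\eps_0 .
\]
\end{theor}

\begin{cor}\label{cor:critical}
Every chiral field has a neighbourhood in $W^{1,3}$ in which all chiral fields are isotopic to it.
\end{cor}

The exponent $3$ is optimal, by Proposition~\ref{prop:examples}(ii).

Like Colin's, our proof ends with a cell decomposition.
We use the one of Giroux~\cite{GirouxICM}, which shows that a locally tight contact structure is determined by its germ along a finite Legendrian graph.
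The main task is to prove that Legendrian graphs survive weak convergence.
Since $n_j$ is close to $n$ only along typical curves, we need a form of Chow's connectivity theorem for typical pairs of points.
At small scales we obtain it from the area formula: the endpoint map has the right Jacobian on average because the twist is weakly continuous, and it is injective because of tightness.
A zero-one law for weak limits of reachable sets then leads from small scales to large ones.

Some condition on $S$ is necessary (Remark~\ref{rem:surface}).
We leave open whether Theorem~\ref{th:main} holds for an arbitrary limit in $H^1$ with twist bounded away from zero.

The paper is arranged as follows.
Section~\ref{sec:prelim} recalls the facts from contact topology that we need, studies Legendrian lifts of plane curves, and contains the proof of Proposition~\ref{prop:examples}.
Theorem~\ref{th:main} and Corollary~\ref{cor:index} are proved in Section~\ref{sec:weak}.
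In Section~\ref{sec:application} we give an integral criterion for tightness and deduce Theorem~\ref{th:alternative}.
Appendix~\ref{app} contains an isotopy argument of standard type.

\medskip
\noindent\textbf{Notation.} Contact structures are smooth, positive and cooriented.
\begin{itemize}
\item We write $\xi=n^\perp$ and $\xi_j=n_j^\perp$, and $n^\flat$ for the $1$-form dual to $n$.
\item $|E|$ is the Lebesgue measure of $E$, and $1_E$ is its characteristic function.
\item Constants $C$ may change from line to line, and never depend on $j$.
\item $\zeta\colon[0,\infty)\to[0,1]$ is a fixed smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}

\section{Preliminary material}\label{sec:prelim}

\subsection{Tight contact structures and Legendrian graphs}\label{sub:contact}

Our general reference is~\cite{Geiges}.
A curve is \emph{Legendrian} if it is tangent to $\xi$.
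If a Legendrian knot $L$ bounds an embedded disc, $\tb(L)$ is the intersection number of the disc with a copy of $L$ pushed off transversally to $\xi$.
A contact structure is \emph{overtwisted} in an open set if the set contains such a disc with $\tb(L)=0$, and \emph{tight} there otherwise.
The standard structure $\ker(\d z-y\,\d x)$ on $\R^3$ is tight~\cite{Bennequin}.
A Lutz twist makes it overtwisted by a modification inside any given ball.
Around any embedded Legendrian arc there are coordinates in which $\xi=\ker(\d z-y\,\d x)$ and the arc is the segment from $0$ to $e_1=(1,0,0)$.

A \emph{Legendrian graph} is a finite union of smooth embedded Legendrian arcs, which meet only at their endpoints and leave each vertex in distinct directions.
We use Giroux's work in the following form.

\begin{prop}[Giroux]\label{prop:giroux}
Let $\xi$ be a contact structure on $M$ and let $r>0$.
There is a Legendrian graph $G$ such that every contact structure $\xi'$ which equals $\xi$ near $G$, and is tight in every ball of radius $r$, is isotopic to $\xi$.
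\end{prop}

\begin{proof}
A contact cell decomposition is a cell decomposition whose $1$-skeleton is a Legendrian graph, whose $2$-cells have boundary with $\tb=-1$, and whose $3$-cells have tight neighbourhoods.
Such decompositions exist with arbitrarily small cells.
The ribbon of the $1$-skeleton is a page of an open book which supports the contact structure, and all contact structures supported by one open book are isotopic.
For these facts, which rest on~\cite{Eliashberg}, see~\cite[Section~B]{GirouxICM} and~\cite[Section~4]{Etnyre}.

Let $G$ be the $1$-skeleton of such a decomposition for $\xi$, with cells of diameter less than $r$.
The numbers $\tb$ and the ribbon depend only on the germ of $\xi$ along $G$.
So the same cells form a contact cell decomposition for $\xi'$, with the same ribbon.
Since a page determines an open book up to isotopy, $\xi'$ is isotopic to $\xi$.
\end{proof}

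\subsection{Lifting plane curves}\label{sub:lift}

Let $\beta=\d z-a\,\d x-b\,\d y$ be a smooth form on an open set $O\subset\R^3$. Then
\begin{equation}\label{eq:tau}
 \beta\wedge\d\beta=\tau\,\d x\wedge\d y\wedge\d z,\qquad \tau=a_y-b_x+b\,a_z-a\,b_z .
\end{equation}
The \emph{lift} of a plane curve $(x(t),y(t))$, $0\le t\le1$, is the curve $\gamma=(x,y,z)$ given by $\dot z=a\dot x+b\dot y$ and an initial height $z(0)$. We have
\begin{equation}\label{eq:J}
 J(t):=\frac{\partial z(t)}{\partial z(0)}=\exp\int_0^t(a_z\dot x+b_z\dot y).
\end{equation}
Suppose that $y(t)$ depends on a parameter $u$, while $x(t)$, $y(0)$, $y(1)$ and $z(0)$ do not.
Differentiating the equation of the lift, we find that $\mu:=\partial_uz-b\,\partial_uy$ solves $\dot\mu=(a_z\dot x+b_z\dot y)\mu+\tau\,\dot x\,\partial_uy$. Hence
\begin{equation}\label{eq:variation}
 \partial_uz(1)=\int_0^1\frac{J(1)}{J(t)}\,\tau(\gamma(t))\,\dot x(t)\,\partial_uy(t)\,\d t .
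\end{equation}

\begin{lemma}\label{lem:adjust}
Suppose that $\tau>0$ in $O$.
Let $\gamma\subset O$ be the lift of a piecewise smooth curve $c$, and let $I$ be an interval on which $\dot x>0$.
Let $c_k\to c$ in $W^{1,1}$ be piecewise smooth, and let $P_k\to\gamma(0)$, $Q_k\to\gamma(1)$ be points above the endpoints of $c_k$.
For large $k$, after a modification of $c_k$ which is supported in $I$ and tends to zero in $C^\infty$, the lift of $c_k$ from $P_k$ ends at $Q_k$.
These lifts converge uniformly to $\gamma$.
\end{lemma}

\begin{proof}
Add $u\varphi(t)$ to the second component, where $\varphi\ge0$ is a bump function supported in $I$.
By~\eqref{eq:variation}, the final height of the lift of $c$ has positive derivative in $u$ at $u=0$.
By Gronwall's lemma, lifts depend continuously on the initial point and on the plane curve in $W^{1,1}$.
The intermediate value theorem gives the required values $u_k\to0$.
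\end{proof}

The next lemma is the only way in which tightness enters the analysis.

\begin{lemma}\label{lem:lens}
Let $\xi'$ be a tight contact structure on an open box in $\R^3$.
There is no pair of Legendrian arcs with the same endpoints, along which $\xi'$ is transverse to $\partial_z$, and whose projections are the graphs of two different polynomials $y(x)$ of degree at most two.
\end{lemma}

\begin{proof}
The projections would form a Jordan curve with two corners.
Round the corners and apply Lemma~\ref{lem:adjust}.
We obtain a smooth Legendrian knot $L$ with embedded projection, along which $\xi'$ is transverse to $\partial_z$.
It bounds a disc in the box which is the graph of a function of $(x,y)$.
A vertical translate of $L$ misses this disc, so $\tb(L)=0$.
\end{proof}

\subsection{Two examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) If $\psi$ and $\varphi$ are functions of $z$, the field
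\[
 n[\psi,\varphi]:=(\cos\psi\cos\varphi,\,-\cos\psi\sin\varphi,\,\sin\psi)
\]
has twist $\varphi'\cos^2\psi$.
If $0\le\psi<\pi/2$, $\varphi'>0$ and $\varphi$ has degree $k$, linear interpolation shows that it is isotopic to the $k$-th helix~\eqref{eq:helix}.
Let $n=n[0,z]$ and $n_j=n[\psi_j,\varphi_j]$, where, for $|z|\le\pi$,
\[
 \psi_j(z)=\Big(\frac\pi2-\frac1j\Big)\Big(1-\zeta\Big(\frac1j\log^+\frac1{|z|}\Big)\Big),
\]
and $\varphi_j(z)-z$ increases from $0$ to $2\pi$ within $|z|\le e^{-2j}$.
Then $n_j$ is isotopic to the second helix, is bounded in $W^{1,1}$, and tends to $n$ in $L^1$.
The difference $n_j-n$ is within $C/j$, uniformly, of $n[\psi_j,0]-e_1$.
The latter is a $(C/j)$-Lipschitz function of $\log|z|\in\BMO$.
Hence $\|n_j-n\|_{\BMO}\le C/j$.

(ii) Take Darboux coordinates and magnify them by a factor $1/r$, so that $\xi=\ker(\d z-ry\,\d x)$.
Let $g\in C_c^\infty(\R)$ satisfy $g(z)=-z$ on $[-1,1]$ and $g'\ge-1$, and let $\phi_t$ be the flow of $g$.
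Put $T(x,y)=\zeta(x^2+y^2)\log(1/r)$.
Since $g(\phi_t)=\phi_t'\,g$, the compactly supported diffeomorphism $(x,y,z)\mapsto(x,y,\phi_T(z))$ pulls $\xi$ back to the kernel of
\[
 \d z+g(z)\,\d T-\frac{r\,y}{\phi_T'(z)}\,\d x .
\]
For $0\le s\le t$ we have $\phi_s'/\phi_t'\le e^{t-s}$, and $\partial_z(1/\phi_t')=-\int_0^tg''(\phi_s)\,\phi_s'/\phi_t'\,\d s$.
So $r/\phi_t'$ and its first derivatives in $t$ and $z$ are bounded for $0\le t\le\log(1/r)$.
Thus the form above has $C^1$ norm at most $C\log(1/r)$ on the support of the diffeomorphism.
In the unit ball it equals $\d z-y\,\d x$, and there we perform a fixed Lutz twist.
In the original scale we get an overtwisted field which equals $n$ outside a ball of radius $Cr$, and whose gradient is at most $Cr^{-1}\log(1/r)$.
Now let $r\to0$.
\end{proof}

\begin{remark}\label{rem:surface}
The set $S$ in Theorem~\ref{th:main} cannot be allowed to be a surface.
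Take $2\cos\psi_j=(\sin^2(z/2)+j^{-2})^{1/2}$, and let $\varphi_j$ make its additional turn within $|z|\le1/j$, with $\varphi_j'\le Cj$.
Then $n[\psi_j,z]$ and $n[\psi_j,\varphi_j]$ are bounded in $W^{1,\infty}$ and lie in different tight classes.
They have the same limit, which is chiral outside $\{z=0\}$.
This example and~(i) are localized versions of a well-known one, see~\cite[Example~1.2]{Vogel}.
\end{remark}

\section{Isotopy classes under weak convergence}\label{sec:weak}

\subsection{Legendrian graphs survive weak convergence}

The goal of this subsection is the following result.

\begin{prop}\label{prop:graph}
Let $n_j$ be chiral fields on $M$, all tight in every ball of some fixed radius, with $n_j\weak n$ weakly in $W^{1,1}$.
Let $G$ be a Legendrian graph for $\xi$, contained in an open set where $n$ is chiral, and let $\eps>0$.
For all large $j$ there is a diffeomorphism $\Phi_j$ of $M$, isotopic to the identity and moving points by less than $\eps$, such that $\Phi_j^*\xi_j=\xi$ near $G$.
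\end{prop}

We first work near one edge, in coordinates where the edge is the segment $[0,e_1]$ and $\xi$ is the kernel of $\alpha=\d z-y\,\d x$.
Let $\Omega$ be an open box around the segment, relatively compact in the chart.
Write $\alpha=fn^\flat$ with $f>0$, and set
\[
 \alpha_j:=fn_j^\flat,\qquad h_j:=|\alpha_j-\alpha|,\qquad w_j:=1+|\nabla\alpha_j| .
\]
Then $h_j\to0$ in $L^1(\Omega)$, and $(w_j)$ is equi-integrable by the Dunford-Pettis theorem.
So we can choose $\eta_j\to0$ slowly enough that
\[
 \frac1{\eta_j}\int_{\{h_j>\eta_j/4\}}w_j\to0 .
\]
Let $O_j:=\{h_j<\eta_j\}\subset\Omega$ and $\chi_j:=\zeta(4h_j/\eta_j)$.
The function $\chi_j$ is smooth, its support in $\Omega$ lies in $O_j$, and
\begin{equation}\label{eq:chi}
 \chi_j\to1\qquad\textrm{strongly in }W^{1,1}(\Omega).
\end{equation}
For large $j$, divide the form $\alpha+\zeta(h_j/\eta_j)(\alpha_j-\alpha)$ by its $\d z$-coefficient.
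This gives a smooth form $\beta_j=\d z-a_j\,\d x-b_j\,\d y$ on $\Omega$ such that $\ker\beta_j=\xi_j$ in $O_j$ and
\begin{equation}\label{eq:ab}
 (a_j,b_j)\to(y,0)\ \textrm{ uniformly},\qquad|\nabla a_j|+|\nabla b_j|\le Cw_j .
\end{equation}
In particular, the gradients of $a_j$ and $b_j$ converge weakly in $L^1$.
Therefore the functions $\tau_j$ given by~\eqref{eq:tau} satisfy
\begin{equation}\label{eq:twist}
 \tau_j>0\ \textrm{ in }O_j,\qquad|\tau_j|\le Cw_j,\qquad\tau_j\weak1\ \textrm{ weakly in }L^1(\Omega).
\end{equation}
We fix $\sigma>0$, small compared with the distance from $[0,e_1]$ to $\partial\Omega$, and put $\rho:=\sigma/100$.

\begin{defn}
An arc is \emph{$j$-admissible} if it is piecewise smooth, lies in $O_j$, is Legendrian for $\xi_j$, and is parametrized by increasing $x$, with $\sup|\d y/\d x|<\sigma$.
We denote by $R_j(P)$ the set of endpoints of non-constant $j$-admissible arcs starting at $P$.
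\end{defn}

By Lemma~\ref{lem:adjust}, the condition $Q\in R_j(P)$ is open in $(P,Q)$, and if it holds then $P$ is joined to $Q$ by a smooth $j$-admissible arc.
Also, $Q\in R_j(P)$ implies $R_j(Q)\subset R_j(P)$.

We compare $R_j(P)$ with a model set.
For $P=(x_0,y_0,z_0)$, $\ell>0$ and $\lambda=(s,m,u)$ in $\Lambda:=(1,2)\times(-\sigma/2,\sigma/2)^2$, consider the parabola
\begin{equation}\label{eq:parabola}
 t\mapsto\big(x_0+\ell st,\ y_0+\ell mt+\ell u\,t(1-t)\big),\qquad0\le t\le1 ,
\end{equation}
whose slope is less than $\sigma$ in absolute value.
Its lift from $P$ with respect to $\alpha$ ends at
\[
 E(P,\lambda)=\Big(x_0+\ell s,\ y_0+\ell m,\ z_0+\ell sy_0+\ell^2s\Big(\frac m2+\frac u6\Big)\Big).
\]
The map $E(P,\cdot)$ is injective, with Jacobian $\ell^4s/6$.
So the volume of $D_\ell(P):=E(P,\Lambda)$ is $v_\ell:=\int_\Lambda\ell^4s/6\,\d\lambda$, for every $P$.

We shall prove three lemmas.
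The first says that most of $D_\ell(P)$ can be reached from most points $P$.

\begin{lemma}\label{lem:short}
For every closed cube $K\subset\Omega$,
\[
 \lim_{\ell\to0}\ \limsup_{j\to\infty}\ \frac1{v_\ell}\int_K|D_\ell(P)\setminus R_j(P)|\,\d P=0 .
\]
\end{lemma}

The second is the zero-one law.
For $|m|<\sigma$, let $V_m:=\partial_x+m\,\partial_y+y\,\partial_z$.
This vector field is tangent to $\xi$ and has zero divergence.

\begin{lemma}\label{lem:zeroone}
Let $A_j\subset\Omega$ be open sets such that $R_j(P)\subset A_j$ for all $P\in A_j$.
Suppose that $1_{A_j}\weak\theta$ weakly-$*$ in $L^\infty(\Omega)$, along a subsequence.
Then $\theta\in\{0,1\}$ a.e., and for each $|m|<\sigma$ the function $\theta$ is essentially non-decreasing along almost every orbit of $V_m$ in $\Omega$.
\end{lemma}

The third connects the two ends of the edge.

\begin{lemma}\label{lem:long}
The measure of $\{(P,Q)\in B_\rho(0)\times B_\rho(e_1)\colon Q\notin R_j(P)\}$ tends to zero as $j\to\infty$.
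\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $F_t(P)=F_t^{j,\lambda}(P)$ be the lift of~\eqref{eq:parabola} from $P$ with respect to $\beta_j$.
Its speed is at most $C\ell$, so it stays in $\Omega$ if $P\in K$ and $\ell$ is small.
The map $P\mapsto F_t(P)$ is a translation in $(x,y)$ and is increasing in $z$.
It is therefore injective, and its Jacobian is the function $J(t)$ of~\eqref{eq:J}.
In this proof, constants do not depend on $\ell$, $t$ or $\lambda$.

\smallskip\noindent\emph{Step 1: most lifts are admissible.}
We estimate along trajectories, in the spirit of~\cite{CDL}, and stop them when they start to concentrate.
Put $\delta=\sqrt\ell$ and
\[
 K_t:=\{P\in K\colon|\log J(t')|<\delta\ \textrm{ for }0\le t'\le t\}.
\]
For any $g\ge0$, a change of variables gives
\begin{equation}\label{eq:compress}
 \int_{K_t}g(F_t(P))\,\d P\le e^\delta\int_\Omega g .
\end{equation}
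If $P\in K\setminus K_1$, then~\eqref{eq:J} and~\eqref{eq:ab} imply $\delta\le C\ell\int_0^11_{K_t}(P)\,w_j(F_t(P))\,\d t$.
Integrating in $P$ and using~\eqref{eq:compress}, we get $|K\setminus K_1|\le C\ell/\delta=C\delta$.
If $P\in K_1$ and its lift is not contained in $O_j$, then $\chi_j$ vanishes somewhere on the lift, so
\[
 1\le1-\chi_j(P)+C\ell\int_0^1|\nabla\chi_j|(F_t(P))\,\d t .
\]
By~\eqref{eq:compress} and~\eqref{eq:chi}, the measure of the set of such $P$ tends to zero, uniformly in $\lambda$.
Let $H_\lambda$ be the set of $P\in K_1$ whose lift lies in $O_j$.
These lifts are $j$-admissible, and $|K\setminus H_\lambda|\le C\delta$ for large $j$.
The set $F_t(H_\lambda)$ lies within distance $C\ell$ of $K$ and has measure at least $e^{-\delta}|H_\lambda|$. Hence, for large $j$,
\begin{equation}\label{eq:symdiff}
 |F_t(H_\lambda)\,\triangle\,K|\le C\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: their endpoints are distinct.}
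Let $\Lambda_P:=\{\lambda\colon P\in H_\lambda\}$ and $E_j(P,\lambda):=F_1^{j,\lambda}(P)$.
We claim that $E_j(P,\cdot)$ is injective on $\Lambda_P$ when $\ell$ is small.
Two parameters with the same image have the same $s$ and $m$.
The corresponding lifts are Legendrian for $\xi_j$, which is transverse to $\partial_z$ along them.
They lie in a box of size $C\ell$, where $\xi_j$ is tight.
By Lemma~\ref{lem:lens}, the two parameters also have the same $u$.

\smallskip\noindent\emph{Step 3: the area formula.}
By~\eqref{eq:variation}, the Jacobian of $E_j(P,\cdot)$ is
\[
 \ell^4s\int_0^1t(1-t)\,\frac{J(1)}{J(t)}\,\tau_j(F_t(P))\,\d t ,
\]
and for $\lambda\in\Lambda_P$ we have $\tau_j(F_t(P))>0$ and $J(1)/J(t)\ge e^{-3\delta}J(t)$.
Step~2, Fubini's theorem and the change of variables $P\mapsto F_t(P)$ give
\[
 \int_K|E_j(P,\Lambda_P)|\,\d P\ge e^{-3\delta}\int_\Lambda\ell^4s\int_0^1t(1-t)\Big(\int_{F_t(H_\lambda)}\tau_j\Big)\d t\,\d\lambda .
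\]
By~\eqref{eq:twist}, \eqref{eq:symdiff} and equi-integrability, the innermost integral is at least $|K|-\omega(\ell)$ for large $j$, uniformly in $t$ and $\lambda$, where $\omega(\ell)\to0$ as $\ell\to0$. Thus
\begin{equation}\label{eq:area}
 \liminf_{j\to\infty}\int_K|E_j(P,\Lambda_P)|\,\d P\ge e^{-3\delta}\,(|K|-\omega(\ell))\,v_\ell .
\end{equation}
Since $E_j(P,\Lambda_P)\subset R_j(P)$, we have
\[
 |D_\ell(P)\setminus R_j(P)|\le v_\ell-|E_j(P,\Lambda_P)|+|E_j(P,\Lambda)\setminus D_\ell(P)| .
\]
For fixed $\ell$ the last term tends to zero uniformly in $P$, because $E_j\to E$ uniformly by~\eqref{eq:ab}.
The lemma now follows from~\eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zeroone}]
If $P\in A_j$ and $Q\notin A_j$, then $Q\notin R_j(P)$. So, for any closed cube $K\subset\Omega$,
\[
 \int_K\fint_{D_\ell(P)}1_{A_j}(P)\big(1-1_{A_j}(Q)\big)\,\d Q\,\d P\le\frac1{v_\ell}\int_K|D_\ell(P)\setminus R_j(P)|\,\d P .
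\]
The two factors on the left depend on separate variables, so their product converges weakly-$*$ to $\theta(P)(1-\theta(Q))$.
Next, $\fint_{D_\ell(P)}\theta$ is a weighted average over $\lambda$ of $\theta(E(P,\lambda))$.
The maps $E(\cdot,\lambda)$ preserve volume and tend uniformly to the identity as $\ell\to0$, so this average tends to $\theta$ in $L^1(K)$.
Letting $j\to\infty$ and then $\ell\to0$, we obtain $\int_K\theta(1-\theta)=0$ from Lemma~\ref{lem:short}.

For the second assertion, let $W_j:=\partial_x+m\,\partial_y+(a_j+mb_j)\,\partial_z$.
Its orbits in $O_j$ are $j$-admissible, so $1_{A_j}$ is non-decreasing along them.
Hence, for $0\le\varphi\in C_c^\infty(\Omega)$,
\[
 0\ge\int_{A_j}\dive(\varphi\chi_jW_j)\ge\int_{A_j}\chi_j\,W_j\cdot\nabla\varphi-C\int_\Omega\varphi\,\big(|\nabla\chi_j|+w_j\big).
\]
Along a further subsequence, $w_j\weak w$ weakly in $L^1(\Omega)$.
By~\eqref{eq:chi} and~\eqref{eq:ab}, we find in the limit that $V_m\cdot\nabla\theta\ge-Cw$ in the sense of distributions.
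So, on almost every orbit of $V_m$, the function $\theta$ agrees a.e.\ with the sum of a non-decreasing function and an absolutely continuous one.
Such a sum has no downward jumps.
As $\theta$ takes only the values $0$ and $1$, it is essentially non-decreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Fix $\ell$ so small that $D_\ell(P)\subset B_{2\rho}(0)$ for $P\in B_\rho(0)$.
Let $X_j$ be the set of $P\in B_\rho(0)$ such that $|R_j(P)\cap D_\ell(P)|\ge v_\ell/2$.
By Lemma~\ref{lem:short}, $\limsup_j|B_\rho(0)\setminus X_j|$ tends to zero with $\ell$.
It is therefore enough to prove that
\[
 |B_\rho(e_1)\setminus R_j(P_j)|\to0\qquad\textrm{for every choice of }P_j\in X_j .
\]
Let $\theta$ be any weak-$*$ limit point of $1_{R_j(P_j)}$.
By Lemma~\ref{lem:zeroone}, $\theta=1_Z$ for a set $Z$, and $|Z\cap B_{2\rho}(0)|\ge v_\ell/2$.

Starting at $P=(x_0,y_0,z_0)$, follow $V_{m_1}$ and then $V_{m_2}$, each for a time $s/2$. The endpoint is
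\begin{equation}\label{eq:twosteps}
 \Big(x_0+s,\ y_0+\frac s2(m_1+m_2),\ z_0+sy_0+\frac{s^2}8(3m_1+m_2)\Big).
\end{equation}
Let $P\in B_{2\rho}(0)$, $|s-1|<\sigma$ and $|m_1|,|m_2|<\sigma$; then the path stays in $\Omega$.
For fixed $P$, formula~\eqref{eq:twosteps} is a diffeomorphism from this set of parameters onto an open set.
Solving for the parameters, one sees that the image contains $B_\rho(e_1)$, because $\rho=\sigma/100$.
By Lemma~\ref{lem:zeroone}, for each $(s,m_1,m_2)$ the endpoint lies in $Z$ for a.e.\ $P\in Z\cap B_{2\rho}(0)$.
By Fubini's theorem, there is one $P\in Z\cap B_{2\rho}(0)$ for which it lies in $Z$ for a.e.\ $(s,m_1,m_2)$.
Hence $\theta=1$ a.e.\ in $B_\rho(e_1)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Fix a chart as above for each edge, and take the same $\sigma$ in all of them.
Choose a neighbourhood $U_v$ of each vertex $v$ so small that, in the chart of each edge at $v$, it lies in $B_\rho(0)$ or in $B_\rho(e_1)$, as appropriate.
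Consider the tuples $(P_v)\in\prod_vU_v$.
For a given edge from $v$ to $v'$, the set of tuples with $P_{v'}\notin R_j(P_v)$ has measure tending to zero, by Lemma~\ref{lem:long}.
There are finitely many edges.
So, for large $j$, some tuple has all the required pairs joined by smooth $j$-admissible arcs.

On such an arc we have $|y|+|\d y/\d x|\le C\sigma$, and then $|z|+|\d z/\d x|\le C\sigma$ by~\eqref{eq:ab}, for large $j$.
Here $C$ does not depend on $\sigma$.
Thus each arc is $C\sigma$-close in $C^1$ to the corresponding edge of $G$, and $|\alpha_j-\alpha|<\eta_j$ along it.
If $\sigma$ is small enough, Lemma~\ref{lem:straight} provides $\Phi_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We begin with smooth limits, for which local tightness suffices.

\begin{prop}\label{prop:local}
Let $n_j$, $n$ be chiral fields on $M$, with $n_j\weak n$ weakly in $W^{1,1}$.
If there is $r>0$ such that all the $n_j$ are tight in every ball of radius $r$, then $n_j$ is isotopic to $n$ for large $j$.
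\end{prop}

\begin{proof}
Let $G$ be the graph given by Proposition~\ref{prop:giroux} for the radius $r/2$, and apply Proposition~\ref{prop:graph} with $\eps=r/2$.
Then $\Phi_j^*\xi_j$ equals $\xi$ near $G$ and is tight in every ball of radius $r/2$.
So it is isotopic to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $S=\emptyset$ is contained in Proposition~\ref{prop:local}.
In general, we first note that $\xi$ is tight in $M\setminus S$.
Otherwise, we could apply Proposition~\ref{prop:graph} to a Legendrian unknot with $\tb=0$, divided into three arcs, and $\Phi_j^*\xi_j$ would be overtwisted.

Next we fill in the defects.
Cover $S$ by finitely many open balls whose radii have a small sum.
Whenever the closures of two of them meet, replace them by one ball which contains both and whose radius is the sum of theirs.
In the end, $S$ lies in the interior of finitely many small, disjoint, closed balls.
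We now use the theory of convex surfaces (\cite{Giroux91}, \cite[Section~4.8]{Geiges}).
A sphere in a tight contact manifold can be moved, within any of its neighbourhoods, so that the germ of the contact structure along it is that of $\ker(\d z+x\,\d y-y\,\d x)$ along the unit sphere of $\R^3$.
We do this for the boundaries of our balls.
Since diffeomorphisms of the two-sphere extend to the ball, we obtain a contact structure $\hat\xi$ on $M$ which equals $\xi$ outside the balls, and for which each ball has a neighbourhood isomorphic to a neighbourhood of the standard unit ball.
This construction uses $n$ only, and not the sequence $(n_j)$.

By Proposition~\ref{prop:giroux}, there is a Legendrian graph $G$ for $\hat\xi$ such that every tight structure equal to $\hat\xi$ near $G$ is isotopic to $\hat\xi$.
This property is preserved when $G$ is moved by a contact isotopy.
After a small one, $G$ misses the centres of the balls.
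The contact vector field $x\,\partial_x+y\,\partial_y+2z\,\partial_z$, with its Hamiltonian cut off just outside each ball, then pushes $G$ off the closed balls.
Now $\hat\xi=\xi$ near $G$, and Proposition~\ref{prop:graph} shows that $\xi_j$ is isotopic to $\hat\xi$ for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
In the previous proof, choose the balls so that they miss $\partial N$.
The unit normal to $\hat\xi$ is a nowhere vanishing continuous extension of $n_{|\partial N}$ to $N$.
The first assertion follows from Morse's formula (see~\cite{CSV}), and the second by taking for $N$ a small ball.
\end{proof}

\section{An application: stability in the critical Sobolev space}\label{sec:application}

\subsection{An integral criterion for tightness}

Lower bounds for the size of tight balls are known under curvature bounds for metrics adapted to the contact structure~\cite{EKM1,EKM2}; see also~\cite{ABBR}.
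The criterion below involves only a scale-invariant integral of the director.
Its proof uses two classical devices: a moving frame with controlled gradient, as in~\cite{Helein}, and the normal form of a contact structure along a Legendrian flow, as in~\cite{ET}.

\begin{prop}\label{prop:tight}
There is an absolute constant $\eps_1>0$ such that every chiral field on the closed Euclidean unit ball with $\int_{B_1}|\nabla n|^3\le\eps_1$ is tight in $B_{1/20}$.
\end{prop}

\begin{proof}
Let $(Y,Y')$ be a smooth orthonormal frame of $\xi$, and let $A:=Y'\cdot\d Y$.
Then $|\d A|\le C|\nabla n|^2$.
By the Poincar\'e lemma with estimates~\cite{IL}, $\d A$ has a smooth primitive whose $L^3$ norm is at most $C\|\d A\|_{L^{3/2}}$.
Rotating the frame adds to $A$ the differential of the angle, so we may assume that $A$ is this primitive.
As $|\nabla Y|\le|A|+|\nabla n|$, we get $\int_{B_1}|\nabla Y|^3\le C\eps_1$.
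We shall show that the flow of $Y$ has a cross-section.

Fix a small absolute constant $\delta>0$.
Let $B\subset B_1$ be a ball of radius $r$, let $Y_B$ be the average of $Y$ on $B$, and put $Z_B:=\{x\in B\colon|Y(x)-Y_B|>\delta\}$.
Poincar\'e's inequality gives
\[
 |Y(x)-Y_B|\le C\sum_{k\ge0}\|\nabla Y\|_{L^3(B\cap B_{2^{1-k}r}(x))} .
\]
So for each $x\in Z_B$ there is $s\le2r$ with $\int_{B\cap B_s(x)}|\nabla Y|^3\ge C^{-1}\delta^3s/r$.
If $\eps_1$ is small, Vitali's lemma shows that $Z_B$ is covered by balls whose diameters add up to at most $\delta r$.
In particular $Z_B\ne B$, so $|Y_B|\ge1-\delta$. Put $e_B:=Y_B/|Y_B|$.

Consider an orbit of $Y$ which goes from $P$ to $Q$ within $B$, and a unit vector $e$ with $e\cdot Y_B>\delta$.
Along the orbit, $e\cdot x$ has positive derivative outside $Z_B$.
If $e\cdot Q<e\cdot P$, each intermediate value is therefore taken at a point of $Z_B$.
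It follows that $e\cdot(Q-P)\ge-\delta r$.
Using this for $e=e_B$ and for all $e$ with $e\cdot e_B=2\delta$, we obtain
\begin{equation}\label{eq:straightorbit}
 \big|\,Q-P-|Q-P|\,e_B\,\big|\le C\delta r .
\end{equation}

No half-orbit of $Y$ stays in $\overline B_{1/4}$.
If one did, this ball would contain a compact minimal set of the flow, of diameter $d>0$.
That set lies in a ball $B\subset B_1$ of radius $5d/4$, and each of its forward orbits is dense in it.
If $P$, $Q$ realize its diameter, then~\eqref{eq:straightorbit} holds for both $(P,Q)$ and $(Q,P)$.
Adding gives $2d\le C\delta d$, which is false for small $\delta$.

Now let $e:=e_{B_1}$, and choose $c\in(-1/10,-1/20)$ such that the disc $D:=\{x\in B_1\colon e\cdot x=c\}$ misses $Z_{B_1}$.
On $D$ we have $e\cdot Y>0$, so each orbit in $B_1$ meets $D$ at most once.
The backward orbit of a point $Q\in B_{1/20}$ reaches a point $P\in\partial B_{1/4}$.
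By~\eqref{eq:straightorbit}, $e\cdot P\le1/20-1/5+C\delta<c<e\cdot Q$, so the orbit meets $D$.
Thus $B_{1/20}$ lies in the union $U$ of the orbits through $D$.

The set $U$ is contractible, and has coordinates $(u_1,u_2,t)$ with $(u_1,u_2)\in D$ and $Y=\partial_t$.
Since $Y$ is tangent to $\xi$, we have
\[
 \xi=\ker(\cos\vartheta\,\d u_1+\sin\vartheta\,\d u_2)
\]
for a smooth function $\vartheta\colon U\to\R$.
The contact condition says that $\partial_t\vartheta\ne0$.
So $(u_1,u_2,\vartheta)$ embeds $(U,\xi)$ in $\R^3$ with the contact structure given by the same formula.
This structure is isomorphic to the standard one, hence tight.
\end{proof}

\subsection{Concentration of overtwisted discs}

\begin{proof}[Proof of Theorem~\ref{th:alternative} and Corollary~\ref{cor:critical}]
By Proposition~\ref{prop:local}, applied to subsequences, $n_j$ is overtwisted in some ball whose radius tends to zero with $j$.
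Along a subsequence, the centres converge to a point $x_0$.
This proves the first assertion of the theorem.

Take normal coordinates at $x_0$, and let $\tilde n_j$ be the Euclidean unit normal to $\xi_j$.
It is chiral for the Euclidean metric, and $|\nabla\tilde n_j|\le2|\nabla n_j|+C$ near $x_0$.
By Proposition~\ref{prop:tight} and scaling, $\int_{B_r(x_0)}|\nabla\tilde n_j|^3>\eps_1$ for each small $r$ and all large $j$.
The constant term contributes at most $Cr^3$ to this integral.
This gives the second assertion, with $\eps_0=\eps_1/100$, for all small $r$ and hence for all $r$.

Finally, if $n_j\to n$ strongly in $W^{1,3}$, then $|\nabla n_j|^3$ does not concentrate at any point. The corollary follows.
\end{proof}

\appendix

\section{Straightening a Legendrian graph}\label{app}

The following lemma is a variant of the Legendrian neighbourhood theorem.
We include a proof because we have no control on the derivatives of $\xi'$.

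\begin{lemma}\label{lem:straight}
Let $G\subset M$ be a Legendrian graph for a contact structure $\xi$ defined near $G$.
There are $\sigma_0,C>0$ such that the following holds for $\sigma<\sigma_0$.
Let $\xi'$ be a contact structure on $M$.
Let $G'$ consist of smooth $\xi'$-Legendrian arcs, which are $\sigma$-close in $C^1$ to the edges of $G$ and share endpoints in the same way.
Suppose that $\xi'$ is $\sigma$-close to $\xi$ at the points of $G'$.
Then $\Phi^*\xi'=\xi$ near $G$, for a diffeomorphism $\Phi$ of $M$ which is isotopic to the identity and moves points by at most $C\sigma$.
\end{lemma}

\begin{proof}
We pull back $\xi'$ and $G'$ several times, without changing notation.
Using a diffeomorphism $C\sigma$-close to the identity in $C^1$, we first arrange that $G'$ and $G$ have the same vertices, and that $\xi'_v=\xi_v$ at each vertex $v$.

\smallskip\noindent\emph{The vertices.}
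By Darboux's theorem, there is a germ $\psi$ fixing $v$ with $\psi^*\xi'=\xi$.
We may assume that $\d\psi_v$ is the identity on $\xi_v$.
Indeed, if $L$ is a linear map of the plane with $\det L>0$, then $(x,y,z)\mapsto(L(x,y),z\det L)$ preserves $\ker(\d z+x\,\d y-y\,\d x)$.
In coordinates centred at $v$, set $\tilde\psi:=\Id+\kappa\,(\psi-\Id)$.
Here $\kappa$ is a logarithmic cut-off function, equal to $1$ near $0$, whose support and $\sup|x||\nabla\kappa(x)|$ are as small as we wish.
Then $\d\tilde\psi$ is arbitrarily close to the segment of matrices from $\Id$ to $\d\psi_v$, all of which are invertible and restrict to the identity on $\xi_v$.
So $\tilde\psi$ is a diffeomorphism, joined to the identity by the linear isotopy.
Pulling back by it changes the planes of $\xi'$ and the tangent vectors of $G'$ arbitrarily little.
We may thus assume that $\xi'=\xi$ near the vertices.

\smallskip\noindent\emph{The edges.}
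In the chart of an edge of $G$, the corresponding arc of $G'$ is $(x,f(x),g(x))$, $0\le x\le1$, where $f$ and $g$ vanish at the endpoints and have $C^1$ norm at most $C\sigma$.
Cut off $f$ very close to the endpoints and apply Lemma~\ref{lem:adjust}.
This gives a new $\xi'$-Legendrian arc with the same endpoints and the same bounds, for which $f$, and therefore $g$, vanishes near $0$ and $1$.
Write $\xi'=\ker(\d z-a\,\d x-b\,\d y)$, and let $b(x)$ be the value of $b$ on the arc.
Then $|b(x)|\le C\sigma$, and $b(x)=0$ near $0$ and $1$.
Consider the maps
\[
 (x,y,z)\mapsto\big(x,\ y+tf(x),\ z+tg(x)+t\,b(x)\,y\big),\qquad0\le t\le1 .
\]
They equal the identity near the vertices.
The images of the edges stay $C\sigma$-close to the edges in $C^1$, so they meet only at the vertices if $\sigma_0$ is small.
Hence these maps define an isotopy of a thin neighbourhood of $G$, with speed at most $C\sigma$.
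We extend it to an isotopy of $M$ with the same bound.
At $t=1$ it sends $G$ to $G'$, and the planes of $\xi$ along $G$ to those of $\xi'$.
After pulling back, $\xi'=\xi$ at every point of $G$.

\smallskip\noindent\emph{A neighbourhood.}
Let $\alpha$, $\alpha'$ be the unit forms defining $\xi$, $\xi'$.
They agree at the points of $G$, where $\d\alpha$ and $\d\alpha'$ are both positive on $\xi$.
So $(1-t)\alpha+t\alpha'$ is a contact form near $G$ for $0\le t\le1$.
The vector field in Moser's proof of Gray's theorem~\cite[Section~2.2]{Geiges} vanishes on $G$.
We cut it off outside a very thin neighbourhood of $G$.
Its flow then gives an arbitrarily small isotopy, which pulls $\xi'$ back to $\xi$ near $G$.
\end{proof}

\end{document}
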